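\documentclass[12pt]{article}
\usepackage{amssymb}
\newcommand{\stm}[2]{\bigskip\noindent{\sc #1} {\it #2}\bigskip}
\newcommand{\done}[1]{\par\hfill $\square$ (#1)\par\bigskip}
\newcommand{\rest}{\upharpoonright}
\begin{document}
\title{Weak covering and the tree property\\ below finitely many Woodin cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If no inner model has a Woodin cardinal, then every uncountable $\delta$ with the tree property is weakly compact in $K$ and satisfies $\delta^{+K}=\delta^+$. We prove this, and the same for the core model below any finite number of Woodin cardinals, assuming the requisite closure only for subsets of $\delta$. No cardinal arithmetic is involved. As a consequence, the tree property at two successive cardinals implies Projective Determinacy.
\end{abstract}

Throughout, $\delta\geq\aleph_2$ is a regular cardinal. Assuming that no transitive model has a strong cardinal, Schindler \cite{tree} proved that if $\delta$ has the tree property, then the core model computes $\delta^+$ and regards $\delta$ as weakly compact. He expected this to persist for much larger core models, and left it open already below one Woodin cardinal. (For weakly compact $\delta$ that case is treated in \cite{max}.)

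We extend his theorem to any finite number of Woodin cardinals, and we weaken the tree property to the failure of a square principle.

\stm{Theorem 1.}{Suppose that no proper class inner model has a Woodin cardinal, and let $K$ be the core model of \cite{JS}.

(a) If $\square(\delta)$ fails, then $\delta^{+K}=\delta^+$.

(b) If $\square(\delta,2)$ fails, then $\delta$ is weakly compact in $K$, and $K$ contains every subset of $\delta$ all of whose proper initial segments are in $K$.

In particular, both conclusions hold if $\delta$ has the tree property.}

Higher core models need not exist globally, because $V$ need not be closed under the mice which guide their iteration strategies. We show that closure up to $\delta^+$ is enough. Let $M_n^\#(A)$ be the least sound active mouse over $A$ with $n$ Woodin cardinals (cf.\ \cite{PW}). Let $P_n^\#(A)$ be the least sound active mouse over $A$ which is closed under $M_n^\#$ below the critical point of its top measure.

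\stm{Theorem 2.}{Suppose that $\square(\delta)$ fails. Let $n<\omega$ and let $x$ be a bounded subset of $\delta$. Assume that $P_n^\#(A)$ exists for all $A\subseteq\delta$ and that $M_{n+1}^\#(x)$ does not exist. Then the inductive definition of the core model over $x$, carried out over $H_\delta$, yields a mouse $W$ of height $\delta$. If $K$ is the stack of mice over $W$, then $\delta^{+K}=\delta^+$. If $\square(\delta,2)$ fails, in particular if $\delta$ has the tree property, then $K$ also satisfies the conclusion of Theorem 1(b).}

If there is a measurable $\Omega>\delta$ with $V_\Omega$ closed under $M_n^\#$, then this $K$ is Steel's core model over $x$, cut off at its $\delta^+$. With no closure assumption at all we obtain a dichotomy.

\stm{Theorem 3.}{Suppose that $\square(\delta)$ fails. Then either some mouse over a subset of $\delta$ has height $\delta^+$ and largest cardinal $\delta$, or $M_n^\#(A)$ exists for all $n<\omega$ and all $A\subseteq\delta$.}

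\stm{Corollary.}{If $\square(\delta)$ and $\square_\delta$ both fail, in particular if $\delta$ and $\delta^+$ both have the tree property, then $M_n^\#(A)$ exists for all $n<\omega$ and all $A\subseteq\delta$, and Projective Determinacy holds.}

A {\it coherent sequence} assigns to each limit $\beta<\delta$ a nonempty set ${\cal C}_\beta$ of clubs in $\beta$, such that $D\cap\alpha\in{\cal C}_\alpha$ whenever $\alpha<\beta$ is a limit point of $D\in{\cal C}_\beta$. A {\it thread} is a club $D\subseteq\delta$ with $D\cap\alpha\in{\cal C}_\alpha$ at all its limit points. The principle $\square(\delta,m)$ asserts that some coherent sequence with all $|{\cal C}_\beta|\leq m$ has no thread, and $\square(\delta)$ is $\square(\delta,1)$. The tree property refutes $\square(\delta,2)$: the tree $T(\rho_0)$ of walks along a selector of such a sequence is a $\delta$-tree, and a cofinal branch produces a thread (cf.\ \cite{walks}).

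Foreman, Magidor and Schindler \cite{FMS} derived Projective Determinacy from the tree property at all $\aleph_n$, $2\leq n<\omega$, with $\aleph_\omega$ a strong limit. The closest earlier result is Schimmerling's \cite{threads}, which is the Corollary under the additional hypothesis $2^{\aleph_0}\leq\delta$. Without that hypothesis he obtained a proper class of strong cardinals, and his argument combined with \cite{JS} gives one Woodin cardinal. Theorem 1(a) amounts to this combination, and we do not claim it as new. For countably closed $\delta\geq\aleph_3$ a much higher lower bound is proved in \cite{stack}. The point of the Corollary is that it allows $2^{\aleph_0}>\delta$. This is compatible with the tree property at $\delta=\aleph_2$ and $\aleph_3$, by \cite{easton}.

The main step is to make the core models of many small universes agree below $\delta$, although none of these universes need contain all reals. A stable core model without countable closure was built, in another setting, in \cite{GSS}. Here we use universes whose $H_\delta$ is an elementary substructure of the true one (Lemma 1.4). Two things are not settled in this note: whether the failure of $\square(\delta)$ suffices in Theorem 1(b), and whether the hypothesis of the Corollary implies $AD^{L({\mathbb R})}$.

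\bigskip
We first fix conventions and list the facts about mice which we quote. Premice are as in \cite{outline} and have no extenders of superstrong type. Results proved for Jensen's indexing transfer by \cite{fuchs}. A {\it mouse} is a premouse whose countable elementary substructures are $(\omega_1,\omega_1+1)$-iterable. We write $o(M)$ for the height of $M$, and $M|\xi$ for $M$ cut off at $\xi$, without top extender. For $A\subseteq\mu$, a premouse {\it over} $A$ has the base $(J_\mu[A],A)$. Its critical points are above $\mu$, and its projecta are at least $\mu$. As is customary, we use the quoted results relativized to such a base and above it. The letter $x$ always denotes a base of height less than $\delta$.

\medskip
{\bf (M1)} {\it Condensation} \cite{outline}. Let $M$ be a sound mouse and $\pi\colon\bar M\to M$ elementary. If $crit(\pi)=\rho_\omega(\bar M)$ is a cardinal of $M$, then $\bar M$ is an initial segment of $M$.

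\medskip
{\bf (M2)} {\it Stacks} (cf.\ \cite[\S3]{stack}). Let $W$ be a mouse over $x$ of height $\delta$ with no largest cardinal. The sound mice $M$ extending $W$ with $\rho_\omega(M)=\delta$ are lined up. Their union, the {\it stack} $S(W)$, satisfies $ZFC^-$, has largest cardinal $\delta$, and has each such $M$ as a proper initial segment. For $A\subseteq\mu$, the union $Lp(A)$ of all sound mice over $A$ which project to $\mu$ has the corresponding properties.

\medskip
Let $Q$ be a passive mouse satisfying $ZFC^-$, with largest cardinal $\kappa$. A {\it collapsing mouse} for $Q$ is a mouse $N$, sound above $\kappa$, with $\rho_\omega(N)\leq\kappa$ and $N|\kappa^{+N}=Q$. A {\it closed tree order} on a club $C$ is a relation $\sqsubset$ on $C$, contained in $<$, such that each set $c_\beta=\{\alpha:\alpha\sqsubset\beta\}$ is closed below $\beta$, and $c_\alpha=c_\beta\cap\alpha$ for $\alpha\in c_\beta$.

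\medskip
{\bf (M3)} {\it Squares.}

(i) Every $Q$ as above has a definable $\square_\kappa$-sequence of length $o(Q)$ \cite{SZ}.

(ii) Suppose also that $cf(o(Q))>\omega$, and that either $\kappa$ is the height of the base or $cf(o(Q))=\kappa$. The construction of \cite{SZ} gives a closed tree order $\sqsubset^Q$ on a club in $o(Q)$, uniformly definable over $Q$, in which every point of uncountable cofinality is the supremum of its predecessors. This order has a cofinal chain if and only if $Q$ has a collapsing mouse. (The chain consists of the points obtained from hulls of the collapsing mouse. Conversely, one takes the direct limit of the collapsing structures along the chain; cf.\ \cite{threads}, \cite{stack}.)

(iii) A mouse satisfying $ZFC$ satisfies global square \cite{zeman}. That is, to its singular limit ordinals $\beta$ one can assign clubs $D_\beta\subseteq\beta$ of order type less than $\beta$, such that each limit point $\alpha$ of $D_\beta$ is singular in it and $D_\alpha=D_\beta\cap\alpha$.

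\medskip
We shall use the following notation for a collapsing mouse $N$ for $Q$. Let $\rho_{k+1}(N)\leq\kappa<\rho_k(N)$, let $R$ be the $k$th reduct of $N$, and let $p$ be its standard parameter. The $\Sigma_1$ Skolem function of $R$ with parameter $p$ gives a partial surjection $h\colon\omega\times\kappa^{<\omega}\to R$. Bounding the witnesses, we write $h$ as an increasing union of functions $h_\eta\in R$, $\eta<o(R)$. Each $ran(h_\eta)\cap o(Q)$ is bounded in $o(Q)=\kappa^{+N}$, and therefore
$$cf(o(R))=cf(o(Q)).\eqno(*)$$

\stm{Lemma 1.1.}{Let $m\in\{1,2\}$ and suppose that $\square(\delta,m)$ fails. Let $\sqsubset_i$, $i<m$, be closed tree orders on a club $C$ in an ordinal of cofinality $\delta$. Suppose that each limit point of $C$ of uncountable cofinality is, for some $i$, the supremum of its $\sqsubset_i$-predecessors. Then some $\sqsubset_i$ has a cofinal chain.}

{\it Proof.} The hypothesis persists if we shrink $C$ to a club of order type $\delta$, so we may assume $C=\delta$. For limit $\beta$ let ${\cal C}_\beta$ consist of those predecessor sets $c^i_\beta$ which are unbounded in $\beta$. If there is none, then $cf(\beta)=\omega$, and we let ${\cal C}_\beta$ consist of one cofinal set of order type $\omega$. This sequence is coherent, so it has a thread $D$. At all sufficiently large limit points $\beta$ of $D$ we have $D\cap\beta=c^i_\beta$ for some $i$. If $i$ occurs unboundedly often, then $D$ is a $\sqsubset_i$-chain.
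\done{Lemma 1.1}

The next lemma is the threading argument of \cite{threads} and \cite{stack}.

\stm{Lemma 1.2.}{Suppose that $\square(\delta)$ fails. Let $W$ be a passive mouse over $x$ of height $\delta$, and let $A\subseteq\delta$. Then $W$ has no largest cardinal, so that $W\models ZFC$. Moreover, neither $o(S(W))$ nor $o(Lp(A))$ has cofinality $\delta$.}

{\it Proof.} As $\delta$ is regular, $W\models ZFC^-$. If $W$ had a largest cardinal, (M3)(i) would give a coherent sequence on $\delta$ with bounded order types. Such a sequence has no thread.

Let $S$ be $S(W)$ or $Lp(A)$, and suppose $cf(o(S))=\delta$. By Lemma 1.1 and (M3)(ii), $S$ has a collapsing mouse $N$. If $S=Lp(A)$, this contradicts (M2). If $S=S(W)$, it contradicts (M2) once we know that $\rho_\omega(N)=\delta$.

By $(*)$, $cf(o(R))=\delta$. So the approximations to a bounded subset of $\delta$ which is $\Sigma_1$ over $R$ are eventually constant, and the set lies in $W$. Hence $\rho_{k+1}(N)=\delta$. The next reduct is an amenable structure of regular height $\delta$. It has unboundedly many elementary initial segments, all in $W$, so all later projecta equal $\delta$ too.
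\done{Lemma 1.2}

The idea behind the following proof is Jensen's analysis of weak compactness in $L$ \cite{fine}. A related tree of hulls is used in \cite{HM}.

\stm{Lemma 1.3.}{Suppose that $\square(\delta,2)$ fails, and let $W$ be a passive mouse over $x$ of height $\delta$. Then $\delta$ is weakly compact in $S(W)$, and $S(W)$ contains every $B\subseteq\delta$ whose proper initial segments are in $W$.}

{\it Proof.} By Lemma 1.2, $\delta$ is inaccessible in $S(W)$. Let $T$ be a subtree of ${}^{<\delta}2$ of height $\delta$ such that $T\rest\alpha=T\cap{}^{<\alpha}2\in W$ for all $\alpha<\delta$. It suffices to find a cofinal branch through $T$ in $S(W)$. Indeed, this applies to all binary trees of height $\delta$ in $S(W)$, and to the tree of initial segments of the characteristic function of $B$.

Let $C$ be the club of limit cardinals of $W$ above the base. Fix a global square sequence of $W$. For $\alpha<\beta$ in $C$ put $\alpha\sqsubset_0\beta$ iff $\beta$ is singular in $W$ and $\alpha$ is a limit point of $D_\beta$. This closed tree order has no cofinal chain. For the union of the $D_\beta$ along such a chain would be a club $D\subseteq\delta$ with $otp(D\cap\beta)<\beta$ at all large limit points.

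Call $W|\tau$ a {\it witness} for $\beta\in C$ if it satisfies $ZFC^-$, has $\beta$ as its largest cardinal, regards $\beta$ as regular, and contains $T\rest\beta$ together with a cofinal branch through it. Let $W_\beta$ be the least witness, if there is one. If $\beta$ is regular in $W$, then $W|\beta^{+W}$ is a witness, because $T$ has a node of length $\beta$. For $\alpha<\beta$ in $C$ put $\alpha\sqsubset_1\beta$ iff $W_\beta$ exists and
$$Hull^{W_\beta}(\alpha\cup\{T\rest\beta\})\cap\beta=\alpha,$$
where the hull is fully elementary.

Suppose $\alpha\sqsubset_1\beta$, and let $\sigma_{\alpha\beta}\colon\bar W\to W_\beta$ invert the collapse of this hull. Then $\sigma_{\alpha\beta}$ has critical point $\alpha$ and sends $\alpha$, $T\rest\alpha$ to $\beta$, $T\rest\beta$. Cofinally many levels of $\bar W$ project to $\alpha$, and by (M1) they are levels of $W$. So $\bar W=W|o(\bar W)$. By elementarity, $\bar W$ is a witness for $\alpha$ and there is no shorter one. Thus $\bar W=W_\alpha$. It follows that $\sqsubset_1$ is a closed tree order and that the maps $\sigma_{\alpha\beta}$ commute.

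Suppose that $W_\beta$ exists and $\beta$ is a limit point of $C$ of uncountable cofinality. For $\xi<\beta$, each of the countably many Skolem functions of $W_\beta$ with parameter $T\rest\beta$ takes only boundedly many values below $\beta$ on $\xi^{<\omega}$. This is because $\beta$ is regular in the $ZFC^-$ model $W_\beta$. Hence the $\sqsubset_1$-predecessors of $\beta$ are unbounded in $\beta$. If $W_\beta$ does not exist, then $\beta$ is singular in $W$, and its $\sqsubset_0$-predecessors are unbounded.

Lemma 1.1 therefore gives a cofinal $\sqsubset_1$-chain. Let $W^*$ be the direct limit of the $W_\beta$ along it. Every countable subset of $W^*$ lies in the range of one limit map, so $W^*$ is well-founded and its levels are mice. Also $W^*|\delta=W$, the largest cardinal of $W^*$ is $\delta$, and the common image of the trees $T\rest\beta$ is $T$. So some level of $W^*$ which projects to $\delta$ contains a cofinal branch through $T$. That level is an initial segment of $S(W)$.
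\done{Lemma 1.3}

We now produce the universes in which the core model will be built. Fix a sufficiently large regular $\theta$ and a well-order of $H_\theta$, to be used for Skolem hulls. Recall that $M_n^\#(A)$ and $P_n^\#(A)$ project to their base, and that first order conditions single them out among the sound mice over $A$.

\stm{Lemma 1.4.}{Suppose that $P_n^\#(A)$ exists for all $A\subseteq\delta$. Let $x$ be given, and let $Z\subseteq\delta$. Then there are $Y\prec H_\theta$ with $\delta\cup\{\delta,x\}\subseteq Y$ and $A\subseteq\delta$ such that $U=P_n^\#(A)$ satisfies
$$Z\in U\quad\mbox{and}\quad(H_\delta)^U=Y\cap H_\delta.$$}

{\it Proof.} Write $\langle\xi,\zeta\rangle$ for G\"odel pairing, so that $\langle\xi,\zeta\rangle\geq\xi,\zeta$. We recursively define a sequence $\vec b=(b_\nu:\nu<\delta)$ of bounded subsets of $\delta$. Given $\vec b\rest\nu$, let $Y_\nu$ be the hull in $H_\theta$ of
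$$\nu\cup\{\delta,x,Z\}\cup\{\vec b\rest\xi:\xi\leq\nu\}.$$
Enumerate the bounded subsets of $\delta$ in $Y_\nu$, with repetitions, as $(d_{\nu,\zeta}:\zeta<\delta)$. If $\nu=\langle\xi,\zeta\rangle$, put $b_\nu=d_{\xi,\zeta}$. Finally let $Y=\bigcup_{\nu<\delta}Y_\nu$ and
$$A=\{\langle0,\zeta\rangle:\zeta\in Z\}\cup\{\langle1+\nu,\zeta\rangle:\nu<\delta,\ \zeta\in b_\nu\}.$$
Then $\vec b$ lists all bounded subsets of $\delta$ in $Y$, so these belong to $U$, as does $Z$. Moreover $A\cap\alpha\in Y$ for every $\alpha<\delta$, since it is computed from $\alpha$, $Z$ and $\vec b\rest\alpha$.

Conversely, let $b\in U$ be a bounded subset of $\delta$. As $U=Hull^U(\delta)$ and $\delta$ is regular, there is $\alpha<\delta$ above $\sup b$ with $b\in Hull^U(\alpha)$ and $Hull^U(\alpha)\cap\delta=\alpha$. This hull collapses to $P_n^\#(A\cap\alpha)$, which therefore contains $b$. But $P_n^\#(A\cap\alpha)$ is an element of $Y$ of size less than $\delta$, hence a subset of $Y$. So $b\in Y$.

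Thus $U$ and $Y$ have the same bounded subsets of $\delta$. In either structure these code exactly the elements of its $H_\delta$.
\done{Lemma 1.4}

The remaining two lemmata are needed only for Theorem 3. Let $A\subseteq\delta$ and $S=Lp(A)$, and suppose that $\gamma=cf(o(S))<\delta$. Choose $e_i\in S$, $i<\gamma$, mapping $\delta$ onto the members of a cofinal sequence of levels of $S$. Choose a club $C\subseteq\delta$ and a continuous chain $(Y_\alpha:\alpha\in C)$ of elementary substructures of $H_\theta$ of size less than $\delta$, containing $A$ and $(e_i:i<\gamma)$, with $Y_\alpha\cap\delta=\alpha$ and $Y_\alpha\in Y_\beta$ for $\alpha<\beta$. Let $\pi_\alpha\colon S_\alpha\to S$ invert the collapse of $Y_\alpha\cap S$, and put $\pi_{\alpha\beta}=\pi_\beta^{-1}\circ\pi_\alpha$ and $e_i^\beta=\pi_\beta^{-1}(e_i)$. These embeddings are cofinal, and
$$ran(\pi_{\alpha\beta})=\bigcup_{i<\gamma}e_i^\beta[\alpha].$$
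Each $S_\alpha$ is an initial segment of $Lp(A\cap\alpha)$. Call $\alpha$ {\it full} if $S_\alpha=Lp(A\cap\alpha)$. The second case of the next proof adapts an argument from \cite[\S3]{stack}.

\stm{Lemma 1.5.}{In this situation, all but nonstationarily many $\beta\in C$ of cofinality $\omega_1$ are full.}

{\it Proof.} If $\beta$ is not full, then $S_\beta$ has a unique collapsing mouse $N_\beta$, which is a level of $Lp(A\cap\beta)$. By (M2), $S$ has no collapsing mouse.

{\it Case 1: $\gamma>\omega$.} If $\beta$ is not full, then $\sqsubset^{S_\beta}$ has a cofinal chain by (M3)(ii). Its pointwise image under $\pi_\beta$ is a cofinal chain in $\sqsubset^S$. This gives a collapsing mouse for $S$. So in this case every $\beta\in C$ is full.

{\it Case 2: $\gamma=\omega$.} Let $\beta$ be a limit point of $C$ of cofinality $\omega_1$ which is not full. Let $k$, $R$, $p$, $h$ be associated with $N_\beta$. By $(*)$ there is a sequence $(\eta_m:m<\omega)$ cofinal in $o(R)$. For $m,i<\omega$ and $s\in\omega\times\beta^{<\omega}$, let $g_{m,i}(s)$ be the least $\nu$ with $e_i^\beta(\nu)=h_{\eta_m}(s)$, if there is one. The function $g_{m,i}$ lies in $R$ and is coded by a subset of $\beta$, so $g_{m,i}\in S_\beta$.

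Put $X_\alpha=h[\omega\times\alpha^{<\omega}]\prec_{\Sigma_1}R$. Since $cf(\beta)>\omega$, there is $t(\beta)<\beta$ such that the following hold for all $\alpha\in C$ with $t(\beta)<\alpha<\beta$.
\begin{itemize}
\item Every $g_{m,i}$ lies in $ran(\pi_{\alpha\beta})$. In particular, $\alpha$ is closed under $g_{m,i}$.
\item $X_\alpha$ contains all $e_i^\beta$, all $\eta_m$, the solidity witnesses for $p$, and $o(S_\beta)$ if $o(S_\beta)<o(R)$.
\end{itemize}
For such $\alpha$ we get
$$X_\alpha\cap S_\beta=\bigcup_{i<\omega}e_i^\beta[\alpha]=ran(\pi_{\alpha\beta}).$$
By downward extension of embeddings, the collapse of $X_\alpha$ is the $k$th reduct of a mouse $\bar N$ over $A\cap\alpha$, and the uncollapse extends to a $k$-embedding $\sigma_{\alpha\beta}\colon\bar N\to N_\beta$. The preimage of $p$ is solid and generates $\bar N$ together with $\alpha$. So $\bar N$ is sound and projects to $\alpha$. The displayed equation gives $\bar N|\alpha^{+\bar N}=S_\alpha$. Hence $\bar N=N_\alpha$, and $\sigma_{\alpha\beta}$ extends $\pi_{\alpha\beta}$ and preserves the standard parameter.

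If there were stationarily many such $\beta$, then $t$ and $k$ would be constant on a stationary set $\Gamma$ of them. The maps $\sigma_{\alpha\beta}$, for $\alpha<\beta$ in $\Gamma$, commute, as they are determined by their action on $\alpha$ and on the standard parameter. Let $N$ be the direct limit. Each countable subset of $N$ lies in the range of one limit map, so $N$ is a mouse over $A$. It is generated by $\delta$ and a solid parameter, and $N|\delta^{+N}$ is the direct limit of the $S_\beta$, namely $S$. So $N$ is a collapsing mouse for $S$, a contradiction.
\done{Lemma 1.5}

Put $P_{-1}^\#=M_0^\#$, the ordinary sharp, and read ``closed under $M_{-1}^\#$'' as vacuous. For $n\geq-1$, the mouse $P_n^\#(x)$ is the sharp of the minimal $M_n^\#$-closed model over $x$. We use the following standard description of that model (cf.\ \cite{FMS}, \cite{PFA}), which for $n=-1$ is a description of $L_\delta[x]$.

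\medskip
{\bf (M4)} Suppose that $H_{\delta^+}$ is closed under $M_n^\#$ and that $P_n^\#(x)$ does not exist. The minimal $M_n^\#$-closed model over $x$ of height $\delta$ is a mouse $Q$ over $x$ in which no extender overlaps a cardinal. Every mouse over $x$ of height at most $\delta$ which is elementarily equivalent to $Q$ is of the form $Q|\xi$. There is no unbounded set of indiscernibles for $Q$ with constants for the elements of the base, since such a set would yield $P_n^\#(x)$.

\stm{Lemma 1.6.}{Suppose that $\square(\delta)$ fails and that $o(Lp(A))<\delta^+$ for all $A\subseteq\delta$. Let $n\geq-1$, and let $H_{\delta^+}$ be closed under $M_n^\#$. Then $P_n^\#(x)$ exists for every bounded $x\subseteq\delta$.}

{\it Proof.} Otherwise let $Q$ be as in (M4), and let $A\subseteq\delta$ be its canonical code. By Lemma 1.2, $Q\models ZFC$ and $cf(o(Lp(A)))<\delta$. We use the notation of Lemma 1.5, with $x,Q\in Y_\alpha$. Let $I$ be the set of full limit points of $C$ of cofinality $\omega_1$. It is stationary.

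Every $\beta\in C$ is a cardinal of $Q$, so the levels of $Q$ which project to $\beta$ may be read as mice over $A\cap\beta$. Hence for $\beta\in I$ we have ${\cal P}(\beta)\cap Q\subseteq S_\beta$. In particular, $\beta$ is regular in $Q$. For $\alpha\in C$ let $E_\alpha$ be the extender of length $\delta$ derived from $\pi_\alpha$. The following is a frequent extension argument of the kind used in Jensen's covering lemma and in \cite{MS}.

\bigskip
{\sc Claim.} If $\beta\in I$, then $Ult(Q,E_\beta)$ is well-founded and is a mouse.

\bigskip
{\it Proof.} Call a structure {\it bad} if it has a countable elementary substructure which is ill-founded or not iterable. Suppose that $Ult(Q,E_\beta)$ is bad, and let the functions $f_i\in Q$, $i<\omega$, represent the elements of such a substructure.

For each Skolem term $u$ and each $m$, the set
$$\{(\vec\zeta,\nu)\in\beta^{<\omega}\times\beta:\ \nu\in u^Q(\vec\zeta,\beta,f_0,\dots,f_m)\}$$
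lies in $Q$, hence in $S_\beta$. Pick $\alpha\in C\cap\beta$ such that all these countably many sets are in $ran(\pi_{\alpha\beta})$. Let $\sigma\colon M\to Q$ invert the collapse of $Hull^Q(\alpha\cup\{\beta\}\cup\{f_i:i<\omega\})$. Every subset of $\beta$ in this hull belongs to $ran(\pi_{\alpha\beta})$. Therefore $crit(\sigma)=\alpha$, $\sigma(\alpha)=\beta$, ${\cal P}(\alpha)\cap M\subseteq S_\alpha$, and $\sigma$ agrees with $\pi_{\alpha\beta}$ on ${\cal P}(\alpha)\cap M$. By (M4), $M=Q|\xi$ for some $\xi<\delta$. The map $[b,f]\mapsto[b,\sigma(f)]$ embeds $Ult(M,E_\alpha)$ elementarily into $Ult(Q,E_\beta)$, and its range includes the chosen substructure. So $Ult(M,E_\alpha)$ is bad.

Let $\xi'>\alpha$ be least such that $M'=Q|\xi'$ satisfies $ZFC$, ${\cal P}(\alpha)\cap M'\subseteq S_\alpha$, and $Ult(M',E_\alpha)$ is bad. Then $\xi'\leq\xi$. Since $Y_\alpha\in Y_\beta$, we have $E_\alpha,M'\in Y_\beta$. So $Y_\beta$ contains a countable set of pairs $(b,f)$ representing a witness to the badness of $Ult(M',E_\alpha)$. All these $b$ are subsets of $Y_\beta\cap\delta=\beta$. Thus $Ult(M',E_\alpha\rest\beta)$ is bad.

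However, $[b,f]\mapsto\sigma(f)(b)$ embeds this last ultrapower elementarily into $\sigma(M')$, or into $Q$ if $M'=M$. These are mice, a contradiction.
\done{Claim}

Let $\alpha<\beta$ be in $I$, and let $j\colon Q\to Ult(Q,E_\alpha\rest\beta)$ be the ultrapower map. The target embeds into $Ult(Q,E_\alpha)$, so it is a mouse. Its height is $\delta$, because $Q\models ZFC$ and $\delta$ is regular. By (M4) it equals $Q$. We have $crit(j)=\alpha$ and $j(\alpha)=\pi_{\alpha\beta}(\alpha)=\beta$.

If $\beta'\in I$ is above $\beta$, then $j\in Y_{\beta'}$, so $j[\beta']\subseteq\beta'$. As $\beta'$ is regular in $Q$, $j$ is continuous at $\beta'$, and so $j(\beta')=\beta'$. Consequently
$$Q\models\varphi(\vec\zeta,\alpha,\vec\beta')\leftrightarrow\varphi(\vec\zeta,\beta,\vec\beta')$$
for all formulae $\varphi$, all $\vec\zeta$ below $\alpha$, and all $\vec\beta'$ from $I$ above $\beta$. Moving one coordinate at a time, from the top, we can carry an increasing tuple from $I$ to any such tuple lying entirely above it without changing its type over the base. So $I$ is a set of indiscernibles, contrary to (M4).
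\done{Lemma 1.6}

It remains to state what we need from core model theory. There are two settings. The first is that of Theorem 1, with $x=\emptyset$. In the second one works in a universe with a measure on some $\Omega>\delta$, in which $V_\Omega$ is closed under $M_n^\#$ and $M_{n+1}^\#(x)$ does not exist. There Steel's construction \cite{CMIP} yields the core model $K$ over $x$, an $(n+1)$-small mouse of height $\Omega$ with no Woodin cardinal. As usual in Woodin's core model induction, the universe may be some $P_n^\#(A)$, with its top measure as the measure on $\Omega$; see \cite{FMS}, \cite{GSS}, \cite{PFA}. In either setting the following hold in the universe in question.

\medskip
{\bf (K1)} {\it Weak covering.} $cf(\delta^{+K})\geq\delta$ (\cite{MSS}, \cite{MS}, \cite{JS}).

\medskip
{\bf (K2)} {\it Maximality.} Every sound mouse $M$ which extends $K|\delta$ and has $\rho_\omega(M)=\delta$ is an initial segment of $K$. Thus $K|\delta^{+K}=S(K|\delta)$. This is \cite[Lemma 3.5]{GSS}, with \cite{JS} replacing \cite{CMIP} in the first setting. [Countable iterability suffices here. A least counterexample extends $K|\delta^{+K}$, so it has no Woodin cardinal $\leq\delta$. It therefore supplies ${\cal Q}$-structures for all trees on it, and is fully iterable by the usual reflection.]

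\medskip
{\bf (K3)} {\it The inductive definition.} $K|\delta$ is obtained from $x$ by a recursion of length at most $\delta$ whose steps are first order over $H_\delta$ (\cite[\S6]{CMIP}, with $M_n^\#$ supplying the ${\cal Q}$-structures in the second setting). We use only this consequence. Let ${\cal A}(H_\delta)$ be the least admissible set having $H_\delta$ as an element. There is a formula $\psi$, depending only on $n$, such that $M\in H_\delta$ is a level of $K$ iff ${\cal A}(H_\delta)\models\psi(M,x,H_\delta)$.

\medskip
Finally, iterability is definable for the mice in question (cf.\ \cite{PW}, \cite{FMS}).

\medskip
{\bf (M5)} Let $H_\delta$ be closed under $M_n^\#$. Consider premice $M\in H_\delta$ over $x$ which either are $(n+1)$-small with no Woodin cardinal, or satisfy the first order description of $M_{n+1}^\#(x)$. For these, ``$M$ is a mouse'' is expressed over $H_\delta$ by a formula depending only on $n$. The formula says that the countable substructures of $M$ are iterable by choosing the branches whose ${\cal Q}$-structures are given by $M_n^\#$.

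\bigskip
{\it Proof} of Theorem 1. Suppose that $\square(\delta)$ fails, and put $W=K|\delta$. By (K2), $\delta^{+K}=o(S(W))$. The cofinality of this ordinal is at least $\delta$ by (K1), and differs from $\delta$ by Lemma 1.2. Hence $\delta^{+K}=\delta^+$. Part (b) follows from Lemma 1.3, since $K$ and $S(W)$ have the same subsets of $\delta$.
\done{Theorem 1}

This argument applies to any core model without superstrong extenders for which (K1) and (K2) are available.

\bigskip
{\it Proof} of Theorem 2. Working in $V$, put
$${\cal W}=\{M\in H_\delta:\ {\cal A}(H_\delta)\models\psi(M,x,H_\delta)\}.$$

{\sc Claim.} ${\cal W}$ is the set of proper initial segments of a mouse $W$ of height $\delta$. Whenever $Y$ and $U$ are as in Lemma 1.4, the core model $K^U$ over $x$ exists, and $K^U|\delta=W$.

\bigskip
{\it Proof.} Let $Y$ and $U$ be as in Lemma 1.4, and put $H=(H_\delta)^U=Y\cap H_\delta$. Then $H$ is transitive, $x\in H$, and $H\prec H_\delta$. In particular $U$ and $V$ have the same cardinals up to $\delta$, so in $U$ the cardinal $\delta$ is regular and at least $\aleph_2$. By (M5), applied in $U$ and in $V$, the $M_{n+1}^\#(x)$ of $U$ would be the true one. So $U$ has none, and $K^U$ exists.

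The transitive collapse of $Y$ fixes $H$ pointwise, sends $H_\delta$ to $H$, and sends ${\cal A}(H_\delta)$ to ${\cal A}(H)$. So by (K3) in $U$, for $M\in H$,
$$M\in{\cal W}\ \Longleftrightarrow\ {\cal A}(H)\models\psi(M,x,H)\ \Longleftrightarrow\ M\mbox{ is a level of }K^U.$$
Now ${\cal W}\in Y$, and the members of ${\cal W}\cap Y$ are premice which are lined up. By elementarity the same is true of all members of ${\cal W}$. Those in $Y$ already have heights cofinal in $\delta$. Hence ${\cal W}$ is exactly the set of proper initial segments of $W=K^U|\delta$. The definition of ${\cal W}$ does not mention $U$, so $W$ is independent of $U$.

Finally, $W$ is $(n+1)$-small and has no Woodin cardinal. Unboundedly many $W|\alpha$ are elementary in $W$. These are mice in $U$, and so in $V$ by (M5). As $cf(\delta)>\omega$, $W$ is a mouse.
\done{Claim}

By Lemma 1.2, $W$ has no largest cardinal. Let $M$ be a sound premouse extending $W$ with $\rho_\omega(M)=\delta$. Then $M$ is a mouse if and only if the following holds:

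\begin{quote}
for every cardinal $\alpha$ of $W$ above the base with $Hull^M(\alpha)\cap\delta=\alpha$, this hull collapses to a level of $W$.
\end{quote}

\noindent One direction is (M1). For the other, note that every countable subset of $M$ is contained in such a hull. The equivalence also holds inside each $U$ as in the Claim, and the displayed condition is absolute. So $S(W)^U$ is the union of those mice in the true stack which belong to $U$.

Put $K=S(W)$ and $\lambda=o(K)$, and suppose that $cf(\lambda)<\delta$. Then $\lambda<\delta^+$, so some $Z\subseteq\delta$ codes both $K$ and a cofinal subset of $\lambda$ of order type less than $\delta$. Apply Lemma 1.4 to $Z$. The resulting $U$ contains $K$, so $S(W)^U=K$. By the Claim and (K2) in $U$, $\lambda$ is the successor of $\delta$ in $K^U$. But $U\models cf(\lambda)<\delta$, which contradicts (K1) in $U$.

So $cf(\lambda)\geq\delta$, and Lemma 1.2 gives $\lambda=\delta^+$. The last assertion of the theorem is Lemma 1.3.
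\done{Theorem 2}

{\it Proof} of Theorem 3. Suppose that the first alternative fails. Then for every $A\subseteq\delta$ we have $o(Lp(A))<\delta^+$, and hence $cf(o(Lp(A)))<\delta$ by Lemma 1.2.

Let $G$ be one of the operators $M_n^\#$, $P_n^\#$. If $G$ is defined on all bounded subsets of $\delta$, then it is defined on every $A\subseteq\delta$. Indeed, Lemma 1.5 provides a full $\beta$ for $A$. Then $G(A\cap\beta)$ is a level of $Lp(A\cap\beta)=S_\beta$. Its image under $\pi_\beta$ is a level of $Lp(A)$ with the first order properties of $G(A)$, so it is $G(A)$.

We now show by induction on $n$ that $M_n^\#(A)$ exists for all $A\subseteq\delta$. For $n=0$, use Lemma 1.6 for $P_{-1}^\#$ and the previous paragraph. Assume the statement for $n$, so that $H_{\delta^+}$ is closed under $M_n^\#$. By Lemma 1.6 and the previous paragraph, $P_n^\#(A)$ exists for all $A\subseteq\delta$. If $M_{n+1}^\#(x)$ did not exist for some bounded $x\subseteq\delta$, then Theorem 2 would give a mouse over $x$ of height $\delta^+$ with largest cardinal $\delta$, which we have excluded. So $M_{n+1}^\#$ is defined on all bounded subsets of $\delta$, and therefore on all subsets of $\delta$.
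\done{Theorem 3}

{\it Proof} of the Corollary. By (M3)(i), the first alternative of Theorem 3 implies $\square_\delta$. So the second one holds. The existence of $M_n^\#(r)$ for all $n$ and all reals $r$ implies Projective Determinacy, by work of Martin, Steel and Woodin (cf.\ \cite{neeman}). Finally, the tree property at $\delta$ refutes $\square(\delta)$, and the tree property at $\delta^+$ refutes $\square_\delta$.
\done{Corollary}

\end{document}
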